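\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[The Kato--Ponce inequality at the $L^1$ endpoint]{Non-local remainders and the fractional Leibniz rule: the Kato--Ponce inequality at the $L^1$ endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

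\begin{abstract}
We determine all the Lebesgue exponents for which the Kato--Ponce inequality holds. The cases left undecided by the works of Grafakos--Oh, Bourgain--Li and Oh--Wu are those in which one exponent equals $1$ and the two terms on the right-hand side carry different pairs of exponents. We prove the inequality in all these cases outside one explicit family, on which we show that it fails. In particular, for every $s>0$, the bounded integrable functions $f$ such that $(-\Delta)^{s/2}f$ is a finite measure form an algebra. The proof combines a Leibniz identity with a non-local remainder, as in Comi and Stefani's theory of the fractional variation, and the comparison of a measure with its total variation by freezing its direction. We also show that, in contrast, their space $BV^\alpha(\R^n)\cap L^\infty(\R^n)$ is never an algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

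\subsection{The fractional Leibniz rule and its endpoints}

For $s>0$, let $\Lambda^s:=(-\Delta)^{s/2}$ and $J^s:=(1-\Delta)^{s/2}$. A basic tool in the study of non-linear PDEs is the \emph{Kato--Ponce inequality}
\begin{equation}\label{KP}
\|\Lambda^s(fg)\|_{r}\le C\big(\|\Lambda^sf\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|\Lambda^sg\|_{q_2}\big),
\qquad f,g\in\mathcal S(\R^n),
\end{equation}
together with its \emph{inhomogeneous version}, in which $J^s$ replaces $\Lambda^s$. Here
\begin{equation}\label{exponents}
p_1,q_1,p_2,q_2\in[1,+\infty],\qquad \frac1r=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2},
\end{equation}
and
\begin{equation}\label{range}
s>\max\Big\{0,\frac nr-n\Big\}\qquad\text{or}\qquad s\in2\N.
\end{equation}
Condition~\eqref{range} is necessary, because $\Lambda^s(f^2)$ decays like $|x|^{-n-s}$ unless $s$ is an even integer, see~\cite{GO14}.

The inequality goes back to~\cite{KP88,CW91,KPV93,GK96}. When the four exponents exceed~$1$ and $r<+\infty$, it was established in the whole range~\eqref{range} by Grafakos and Oh~\cite{GO14}, see also~\cite{MS13}. The case $r=+\infty$, raised in~\cite{GMN14}, was settled by Bourgain and Li~\cite{BL14}. We refer to~\cite{L19} for many refinements.

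When one of the exponents equals~$1$, Calder\'on--Zygmund theory gives only an estimate in $L^{r,\infty}$, see~\cite{GO14}. Oh and Wu~\cite{OW20} proved the strong estimate under the restriction $(p_1,q_1)=(p_2,q_2)$, which is essential to their interpolation argument. To the best of our knowledge, the validity of~\eqref{KP} has remained open when
\begin{equation}\label{open}
\min\{p_1,q_1,p_2,q_2\}=1\qquad\text{and}\qquad p_1\ne p_2.
\end{equation}
This range contains the $L^1$ case of the form in which~\eqref{KP} is most often used,
\begin{equation}\label{moser}
\|\Lambda^s(fg)\|_1\le C\big(\|\Lambda^sf\|_1\|g\|_\infty+\|f\|_\infty\|\Lambda^sg\|_1\big).
\end{equation}
For $s\le2$, inequality~\eqref{moser} is elementary: the difference $\Lambda^s(fg)-f\Lambda^sg-g\Lambda^sf$ is a \emph{carr\'e du champ}, which is estimated by the Cauchy--Schwarz inequality and by
\begin{equation}\label{energy}
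\|\Lambda^{s/2}f\|_2^2=\int_{\R^n}f\,\Lambda^sf\,dx\le\|f\|_\infty\|\Lambda^sf\|_1.
\end{equation}
This argument breaks down for $s>2$. For $s=4$, for instance, one meets the product $\nabla g\cdot\nabla\Delta f$, in which the derivatives are unevenly shared.

\subsection{Comi and Stefani's approach to fractional variation}

For $\alpha\in(0,1)$, let
\begin{equation}\label{gradient}
\nabla^\alpha f(x):=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)(f(y)-f(x))}{|y-x|^{n+\alpha+1}}\,dy
\end{equation}
be the fractional gradient, normalised so that its symbol is $i\xi|\xi|^{\alpha-1}$. In~\cite{CS19}, Comi and Stefani introduced the space $BV^\alpha(\R^n)$ of the integrable functions whose distributional fractional gradient is a finite measure $D^\alpha f$. Two of their ideas are relevant to this paper.

The first is to treat the Leibniz rule as an identity,
\[
\nabla^\alpha(fg)=f\nabla^\alpha g+g\nabla^\alpha f+\nabla^\alpha_{\rm NL}(f,g),
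\]
and to bound the \emph{non-local remainder} in $L^1$ by sharing the derivative between the two factors~\cite[Lemma~2.6]{CS19}. No singular integral ever acts on the $L^1$ datum.

The second is a fractional adaptation of an argument of De Giorgi. Near a point of the fractional reduced boundary of a set $E$, the total variation of $D^\alpha\chi_E$ on a ball is controlled by testing the measure against a field with \emph{frozen direction}. After this step one can integrate by parts~\cite[Theorem~5.3]{CS19}.

Our treatment of $\Lambda^sf$ resembles the second idea, but works at all points and scales at once. The errors made by freezing the direction add up to at most $\|\Lambda^sf\|_1$. Up to these errors, the unevenly shared terms of the remainder are dominated by the evenly shared ones, to which the first idea applies.

\subsection{The endpoint inequality: a complete answer}

Assume~\eqref{exponents} and~\eqref{range}. Our main result (Theorems~\ref{th:valid} and~\ref{th:fail}) is that \emph{inequality~\eqref{KP} holds if and only if we are not in the case}
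\begin{equation}\label{exception}
p_1=q_2=1,\qquad 1<p_2=q_1<+\infty,\qquad s\le n\Big(1-\frac1{q_1}\Big),
\end{equation}
\emph{and that the same is true for its inhomogeneous version}. Concerning products of bounded functions, we obtain the following:
\begin{itemize}
\item inequality~\eqref{moser} holds for all $n\ge1$ and $s>0$;
\item the functions $f\in L^1(\R^n)\cap L^\infty(\R^n)$ such that $\Lambda^sf$ is a finite measure form an algebra (Corollary~\ref{cor:algebra});
\item for all $n\ge1$ and $\alpha\in(0,1)$, there is $f\in BV^\alpha(\R^n)\cap L^\infty(\R^n)$ such that $f^2\notin BV^\alpha(\R^n)$ (Theorem~\ref{th:BV}).
\end{itemize}
The last result shows that~\eqref{moser} depends on the symbol and not only on its order. It complements~\cite{CS22}, where products in $BV^\alpha(\R^n)$ are treated under an additional Besov assumption on one fact, and~\cite{CS23}, where the chain rule is shown to fail.

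Several other ingredients are borrowed. Splitting a measure into a part of almost constant direction and a summable part is an idea of Ayoush, Stolyarov and Wojciechowski~\cite{ASW21}, transferred to $\R^n$ by Stolyarov~\cite{S22}, in the context of Sobolev embeddings. Lemma~\ref{lem:interp} is a variant of the weak-$\ell^1$ estimates of~\cite{CDDD03}, and we use it as the interpolation inequalities are used in~\cite{BL14,OW20}. Our counterexamples concentrate the same mass over and over, as do the laminates of~\cite{CFM05}. The one in Section~\ref{sec:BV} is suggested by the behaviour of signed Riesz kernels on Cantor sets~\cite{MPV05}.

\subsection{Future developments}

We leave the following questions open:
\begin{itemize}
\item find all the homogeneous symbols for which the analogue of~\eqref{moser} holds;
\item decide which smooth functions act by composition on the algebra of Corollary~\ref{cor:algebra};
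\item treat the range~\eqref{open} with weights or with several parameters.
\end{itemize}

\subsection{Organisation of the paper}

Section~\ref{sec:remainder} contains the basic estimate of the remainder and two perturbation lemmas. We prove~\eqref{KP} outside~\eqref{exception} in Section~\ref{sec:valid}, and we disprove it under~\eqref{exception} in Section~\ref{sec:fail}. Section~\ref{sec:BV} deals with $BV^\alpha(\R^n)$.

\section{The non-local remainder}\label{sec:remainder}

\subsection{General notation}

Functions are real valued unless otherwise specified, which is no restriction in~\eqref{KP}. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\R^n)$, $p'$ for the conjugate exponent, $M$ for the Hardy--Littlewood maximal operator, and $\phi_t:=t^{-n}\phi(\cdot/t)$. The positive constants $C,c$ depend only on $n$, $s$, the exponents and some fixed auxiliary functions. We set $\sigma:=\min\{s,1\}$.

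As in~\cite{CS19}, $\T$ is the algebra of the smooth functions whose derivatives of all orders are integrable. It is preserved by $\Lambda^s$ and $J^{\pm s}$. By truncation and Fatou's Lemma, if~\eqref{KP} holds on $\mathcal S(\R^n)$, then it holds on $\T$. A \emph{density} is a non-negative function in $\T$ with unit integral.

We use two classical facts. First, away from the origin, the derivatives of order $m\ge0$ of the kernel of $(a^2-\Delta)^{s/2}$ are $O(|x|^{-n-s-m})$, uniformly in $a\in[0,1]$. Hence
\begin{equation}\label{decay}
|(a^2-\Delta)^{s/2}\phi(x)|\le C_\phi(1+|x|)^{-n-s},\qquad\phi\in\mathcal S(\R^n),\ a\in[0,1],
\end{equation}
and the same bound holds for $\nabla^s\phi$ if $s<1$. Second, by~\cite[Chapter~V, Section~3.2]{S70},
\begin{equation}\label{stein}
\Lambda^sJ^{-s}f=f+\Upsilon*f\qquad\text{for some }\Upsilon\in L^1(\R^n).
\end{equation}

Let $P(x):=c_n(1+|x|^2)^{-\frac{n+1}2}$ be the Poisson kernel and let $\PP_kf:=P_{2^{-k}}*f$ for $k\in\Z$. We have $P_t*P_{t'}=P_{t+t'}$, $\PP_k|f|\le CMf$, and $P_t\le CP_{t'}$ if $\frac14\le t/t'\le4$. We let $\EE_kf$ be the function obtained by averaging $f$ on the dyadic cubes of side $2^{-k}$, so that $\EE_k|f|\le C\PP_k|f|$.

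Fix an even $\varphi\in\mathcal S(\R^n)$ such that $\hat\varphi=1$ on $B_1$ and $\hat\varphi=0$ outside $B_2$. Let $\Delta_k$ be the operator with symbol $\hat\varphi(2^{-k}\xi)-\hat\varphi(2^{1-k}\xi)$ and set
\[
f_k^*:=\PP_k|\Delta_kf|.
\]
Every Schwartz function is bounded by a multiple of $P$. Hence, if $\mathsf m$ is smooth away from the origin, then
\begin{equation}\label{star}
|\mathsf m(2^{-k}D)\Delta_kf|\le Cf_k^*,\qquad f_k^*\le C\min\big\{\PP_k|f|,\,2^{-ks}\PP_k|\Lambda^sf|\big\},
\end{equation}
where the first constant is controlled by finitely many derivatives of $\mathsf m$ on $B_4\setminus B_{1/4}$. Moreover,
\begin{equation}\label{harnack}
f_k^*(x-y)\le C(1+2^k|y|)^{n+1}f_k^*(x).
\end{equation}
By the Littlewood--Paley and Fefferman--Stein~\cite{FS71} inequalities, for $p\in(1,+\infty)$ we have
\begin{equation}\label{LP}
\Big\|\Big(\sum_k(Mf_k^*)^2\Big)^{\frac12}\Big\|_p\le C\|f\|_p,\qquad
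\Big\|\Big(\sum_k(2^{ks}Mf_k^*)^2\Big)^{\frac12}\Big\|_p\le C\|\Lambda^sf\|_p.
\end{equation}

\subsection{The basic estimate}

In the rest of this section, $\Lambda$ is either $\Lambda^s$ with $s>0$, or $\nabla^s$ with $s\in(0,1)$. For $f,g\in\T$, we define
\[
R(f,g):=\Lambda(fg)-f\Lambda g-g\Lambda f,\qquad
T(f,g):=\sum_{j\le k}2^{-\sigma(k-j)}\,2^{ks}f_k^*\,g_j^*.
\]

\begin{lemma}[Estimate of the remainder]\label{lem:T}
Let $r\in(0,1]$ satisfy~\eqref{range}. For all $f,g\in\T$,
\[
\|R(f,g)\|_r\le C\big(\|T(f,g)\|_r+\|T(g,f)\|_r\big).
\]
\end{lemma}

\begin{proof}
We have $R(f,g)=\sum_{j,k}R(\Delta_kf,\Delta_jg)$, with uniform convergence. By symmetry, it is enough to deal with the terms with $j\le k$. By~\eqref{star}, $|\Delta_kf\,\Lambda\Delta_jg|\le C2^{js}f_k^*g_j^*$, and these terms add up to at most $CT(f,g)$.

\smallskip
\textit{Step~1: $j\le k-3$}. The spectra of $\Delta_kf$ and $\Delta_kf\,\Delta_jg$ lie in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. On such functions $\Lambda$ is the convolution with $2^{ks}\Psi_{2^{-k}}$, for a fixed Schwartz function $\Psi$. Thus
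\[
\big(\Lambda(\Delta_kf\,\Delta_jg)-\Delta_jg\,\Lambda\Delta_kf\big)(x)
=2^{ks}\int\Psi_{2^{-k}}(y)\,\Delta_kf(x-y)\big(\Delta_jg(x-y)-\Delta_jg(x)\big)\,dy.
\]
By~\eqref{star} and~\eqref{harnack}, the last difference is at most $C2^j|y|(1+2^k|y|)^{n+1}g_j^*(x)$ in absolute value. So the whole expression is bounded by $C2^{j-k}2^{ks}f_k^*(x)g_j^*(x)$, as required.

\smallskip
\textit{Step~2: $k-2\le j\le k$}. Set $Z_{jk}:=2^{ks}f_k^*g_j^*$. We have $|\Delta_jg\,\Lambda\Delta_kf|\le CZ_{jk}$. If $s\in2\N$, the classical Leibniz rule also gives $|\Lambda(\Delta_kf\,\Delta_jg)|\le CZ_{jk}$. Otherwise, choose $t\in(0,r)$ with $(n+s)t>n$. The spectrum of $\Delta_kf\,\Delta_jg$ lies in $\{|\xi|\le2^{k+4}\}$. By~\eqref{decay}, \eqref{harnack} and the inclusion $\ell^t\subset\ell^1$, we get
\[
|\Lambda(\Delta_kf\,\Delta_jg)(x)|^t\le C\sum_{z\in\Z^n}(1+|z|)^{-(n+s)t}Z_{jk}(x+2^{-k}z)^t\le CM(Z_{jk}^t)(x).
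\]
The Fefferman--Stein inequality in $L^{r/t}(\ell^{1/t})$ gives $\|\sum|\Lambda(\Delta_kf\,\Delta_jg)|\|_r\le C\|\sum Z_{jk}\|_r$, where the sums run over $k-2\le j\le k$. This is at most $C\|T(f,g)\|_r$.
\end{proof}

\subsection{Perturbations of the remainder}

The next two lemmas are needed only for the counterexamples. The first says that a concentrated perturbation does not destroy the existing remainder. The second produces a new contribution without any estimate of the cross terms.

\begin{lemma}[Persistence]\label{lem:persist}
Let $q\in(1,+\infty)$ be such that $s>n/q$ or $s\in2\N$. Let $f,w_l\in\T$ satisfy
\[
\lim_{l\to+\infty}\|w_l\|_1=0,\qquad\sup_{l,k}\big(\|w_l\|_q+2^{ks}\|\Delta_kw_l\|_1\big)<+\infty.
\]
If $r\in(0,1]$ and $E_l\subset\R^n$ are measurable sets with $|E_l|\to0$, then
\[
\liminf_{l\to+\infty}\int_{\R^n\setminus E_l}|R(f+w_l,f+w_l)|^r\,dx\ge\|R(f,f)\|_r^r.
\]
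\end{lemma}

\begin{proof}
Choose $q_0\in(1,q)$ such that $s>n/q_0$ or $s\in2\N$. Define $r_0$ and $\vartheta\in(0,1)$ by $\frac1{r_0}=1+\frac1{q_0}$ and $\frac1{q_0}=\vartheta+\frac{1-\vartheta}q$. Set $a_k(u):=2^{ks}\|\Delta_ku\|_1$ and $b_j(u):=\|\Delta_ju\|_{q_0}$. By H\"older's inequality,
\[
\|T(u,v)\|_{r_0}^{r_0}\le\sum_{j\le k}2^{-\sigma r_0(k-j)}a_k(u)^{r_0}b_j(v)^{r_0}.
\]
Let $u\in\{f,w_l\}$. Up to constants independent of $l$, $a_k(u)$ is bounded by $1$, and $b_j(u)$ is bounded by $\min\{2^{jn/q_0'},2^{-js\vartheta}\}$, by Bernstein's and H\"older's inequalities. Moreover, $a_k(w_l)\to0$ and $b_j(w_l)\to0$ for fixed $k$ and $j$. By dominated convergence and Lemma~\ref{lem:T}, $R(f,w_l)$ and $R(w_l,w_l)$ tend to zero in $L^{r_0}$. Thus $R(f+w_l,f+w_l)\to R(f,f)$ in measure, and Fatou's Lemma applies.
\end{proof}

\begin{lemma}[Selection of the coefficients]\label{lem:select}
Let $r\in(0,1]$ and $f,w_1,\dots,w_N\in\T$, and set $f^t:=f+\sum_at_aw_a$ for $t\in[0,1]^N$. Let $E_1,\dots,E_m$ be disjoint bounded measurable sets with union $E$, and let $a_l,b_l\in\{1,\dots,N\}$. There exists $t\in[0,1]^N$ such that
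\[
\int_E|R(f^t,f^t)|^r\,dx\ge c\sum_{l=1}^m\int_{E_l}|R(w_{a_l},w_{b_l})|^r\,dx,
\]
where $c>0$ is independent of $N$, $m$ and the functions.
\end{lemma}

\begin{proof}
Fix $x\in E_l$ and all the variables except $t_{a_l}$ and $t_{b_l}$. Then $R(f^t,f^t)(x)$ is a polynomial of degree at most two in at most two variables. Its coefficient of $t_{a_l}t_{b_l}$ is $R(w_{a_l},w_{b_l})(x)$ or twice this value. All quasi-norms on a finite-dimensional space are equivalent, so
\[
\int_{[0,1]^N}|R(f^t,f^t)(x)|^r\,dt\ge c\,|R(w_{a_l},w_{b_l})(x)|^r.
\]
Integrating in $x$, we see that the desired inequality holds on average over $t$.
\end{proof}

\section{Validity of the endpoint inequality}\label{sec:valid}

\subsection{Freezing the direction}

Let $h\in L^1(\R^n)$ and $u_k:=\PP_kh$, so that $u_k=\PP_{k+1}u_{k+1}$. We define the \emph{excess} of $h$ at scale $2^{-k}$ by
\[
e_k:=\PP_{k+1}|u_{k+1}|-|u_k|.
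\]
If $\nu:=\sgn u_k(x)$, then $e_k(x)=\PP_{k+1}(|u_{k+1}|-\nu u_{k+1})(x)$. Thus $e_k(x)$ is the error made when the total variation of $u_{k+1}$ near $x$ is computed by testing against the frozen direction $\nu$.

\begin{lemma}[Summability of the excess]\label{lem:excess}
We have $e_k\ge0$ and $\sum_k\|e_k\|_1\le\|h\|_1$. Moreover, for all $j\le k$,
\begin{equation}\label{freeze}
\PP_j\PP_k\PP_k|u_k|\le C\,\PP_j|u_j|+C\sum_{i=j}^{k-1}\PP_je_i.
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality gives $e_k\ge0$. The sum of $\|e_k\|_1=\|u_{k+1}\|_1-\|u_k\|_1$ telescopes, and $\|u_k\|_1\le\|h\|_1$. By induction on $k\ge j$, with the convention $P_0=\delta_0$, we have
\[
P_{2^{-j}-2^{-k}}*|u_k|=|u_j|+\sum_{i=j}^{k-1}P_{2^{-j}-2^{-i}}*e_i.
\]
We apply $\PP_j$ to both sides. All the Poisson kernels which then appear, as well as the one on the left of~\eqref{freeze}, have parameter in $[2^{-j},3\cdot2^{-j}]$. Hence they are mutually comparable, and~\eqref{freeze} follows.
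\end{proof}

\subsection{Reduction to the diagonal}

To use~\eqref{freeze} in $L^r$ with $r<1$, we need an inequality of Burkholder~\cite{B73}, whose short proof we recall.

\begin{lemma}[Averaging in $L^r$]\label{lem:burk}
Let $r\in(0,1]$. If $Z_j\ge0$ are measurable functions, then $\|\sum_jZ_j\|_r^r\le2\|\sum_j\EE_jZ_j\|_r^r$.
\end{lemma}

\begin{proof}
We may assume that the sums are finite and that $r<1$, the case $r=1$ being obvious. Set $Z:=\sum_jZ_j$, $W_j:=\sum_{i\le j}\EE_iZ_i$ and $W:=\sum_i\EE_iZ_i$. For $\lambda>0$, we have
\[
\min\{Z,\lambda\}\le\sum_jZ_j\chi_{\{W_j\le\lambda\}}+\lambda\chi_{\{W>\lambda\}}.
\]
The set $\{W_j\le\lambda\}$ is a union of dyadic cubes of side $2^{-j}$. So, upon integration, we may replace $Z_j$ by $\EE_jZ_j$, and we get $\int\min\{Z,\lambda\}\,dx\le2\int\min\{W,\lambda\}\,dx$. It remains to integrate with respect to $\lambda^{r-2}\,d\lambda$.
\end{proof}

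The following is the key estimate. It replaces the double sum $T(f,g)$ by the single sum
\[
T_0(f,g):=\sum_jg_j^*\,\PP_j|\PP_j\Lambda^sf|,
\]
in which both factors live at the same scale.

\begin{proposition}[Reduction to the diagonal]\label{prop:diag}
Let $s>0$, $q\in(1,+\infty]$ and $\frac1r=1+\frac1q$. For all $f,g\in\T$,
\[
\|T(f,g)\|_r\le C\|\Lambda^sf\|_1\|g\|_q+C\|T_0(f,g)\|_r.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:excess} to $h=\Lambda^sf$. The function $2^{ks}\Delta_kf$ is the convolution of $u_k$ with $\Xi_{2^{-k}}$, where $\hat\Xi(\xi)=|\xi|^{-s}e^{|\xi|}(\hat\varphi(\xi)-\hat\varphi(2\xi))$. Since $\Xi$ is a Schwartz function, we get $2^{ks}f_k^*\le C\PP_k\PP_k|u_k|$. Write
\[
T(f,g)=\sum_jZ_j,\qquad Z_j:=g_j^*\sum_{k\ge j}2^{-\sigma(k-j)}2^{ks}f_k^*.
\]
By~\eqref{harnack}, the values of $g_j^*$ on a dyadic cube of side $2^{-j}$ are mutually comparable. Hence~\eqref{freeze} gives
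\[
\EE_jZ_j\le Cg_j^*\sum_{k\ge j}2^{-\sigma(k-j)}\PP_j\PP_k\PP_k|u_k|
\le Cg_j^*\,\PP_j|u_j|+Cg_j^*\sum_{i\ge j}2^{-\sigma(i-j)}\PP_je_i.
\]
Since $g_j^*\le CMg$, summing over $j$ we find
\[
\sum_j\EE_jZ_j\le CT_0(f,g)+C\,Mg\cdot e,\qquad e:=\sum_{j\le i}2^{-\sigma(i-j)}\PP_je_i.
\]
We have $\|e\|_1\le C\sum_i\|e_i\|_1\le C\|\Lambda^sf\|_1$ and $\|Mg\|_q\le C\|g\|_q$. The conclusion follows from H\"older's inequality and Lemma~\ref{lem:burk}.
\end{proof}

\subsection{An interpolation inequality}

When $s$ is large with respect to the gap between the two pairs of exponents, we use the following result instead.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $a,b\in[1,+\infty]$ and $s>\max\{0,\frac na-\frac nb\}$. Let $\theta\in(0,1)$ and $\frac1p=\frac\theta a+\frac{1-\theta}b$. For all $f\in\T$,
\[
\big\|\big(2^{k\theta s}\|f_k^*\|_p\big)_{k\in\Z}\big\|_{\ell^p}\le C\|\Lambda^sf\|_a^\theta\,\|f\|_b^{1-\theta}.
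\]
\end{lemma}

\begin{proof}
If $a=b$, we use $\|f_k^*\|_a\le C\min\{\|f\|_a,2^{-ks}\|\Lambda^sf\|_a\}$ and sum two geometric series. Let $a\ne b$ and define $\gamma$ by $s=\gamma(\frac1a-\frac1b)$. By assumption, either $\gamma<0$ or $\gamma>n$.

\smallskip
\textit{Step~1}. We claim that, for $h\in L^1(\R^n)$ with $h\ge0$, and for $\lambda>0$,
\begin{equation}\label{weak}
\sum_k2^{k\gamma}\,|\{\PP_kh>\lambda2^{k\gamma}\}|\le\frac C\lambda\|h\|_1.
\end{equation}
Let $\mathcal Q$ be the family of the dyadic cubes $Q$ with $\int_Qh>3^{-n}\lambda\,\ell(Q)^{n-\gamma}$, where $\ell(Q)$ is the side of $Q$. If $\gamma<0$, each cube of $\mathcal Q$ lies in a maximal one, and the sum of $\ell(Q')^{n-\gamma}$ over all dyadic $Q'\subset Q$ is $C\ell(Q)^{n-\gamma}$. If $\gamma>n$, each cube of $\mathcal Q$ contains a minimal one, and the sum over all dyadic $Q'\supset Q$ is $C\ell(Q)^{n-\gamma}$. Maximal cubes are disjoint, and so are minimal ones. In both cases,
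\[
\sum_{Q\in\mathcal Q}\ell(Q)^{n-\gamma}\le\frac C\lambda\|h\|_1.
\]
Set $A_kh(x):=2^{kn}\int_{B_{2^{-k}}(x)}h\,dy$. If $A_kh(x)>\lambda2^{k\gamma}$, then $x\in3Q$ for some $Q\in\mathcal Q$ of side $2^{-k}$. This proves~\eqref{weak} with $A_k$ in place of $\PP_k$. Replacing $\lambda$ by $\lambda2^{i\gamma}$ and shifting $k$, we get it with $A_{k-i}$ in place of $\PP_k$, with a constant independent of $i$. Now $\PP_kh\le C\sum_{i\ge0}2^{-i}A_{k-i}h$. Hence $\PP_kh(x)>\lambda2^{k\gamma}$ implies $A_{k-i}h(x)>c2^{i/2}\lambda2^{k\gamma}$ for some $i\ge0$, and~\eqref{weak} follows by summing over $i$.

\smallskip
\textit{Step~2}. Let $\omega$ be the measure on $\R^n\times\Z$ equal to $2^{k\gamma}dx$ on $\R^n\times\{k\}$. Let $F(x,k):=2^{-k\gamma/b}f_k^*(x)$. By~\eqref{star},
\[
F\le C2^{-k\gamma/b}\,\PP_k|f|\qquad\text{and}\qquad F\le C2^{-k\gamma/a}\,\PP_k|\Lambda^sf|.
\]
Jensen's inequality and~\eqref{weak}, applied to $|f|^b$ and $|\Lambda^sf|^a$, give
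\[
\|F\|_{L^{b,\infty}(\omega)}\le C\|f\|_b,\qquad\|F\|_{L^{a,\infty}(\omega)}\le C\|\Lambda^sf\|_a.
\]
For an infinite exponent, the corresponding $L^\infty$ bound is immediate. Since $a\ne b$, it follows that $\|F\|_{L^p(\omega)}\le C\|\Lambda^sf\|_a^\theta\|f\|_b^{1-\theta}$. This is the desired estimate, because $\gamma(\frac1p-\frac1b)=\theta s$.
\end{proof}

\subsection{The Kato--Ponce inequality}

We can now prove the positive half of our main result.

\begin{theorem}[Endpoint Kato--Ponce inequality]\label{th:valid}
Assume~\eqref{exponents} and~\eqref{range}. If~\eqref{exception} does not hold, then inequality~\eqref{KP} and its inhomogeneous version hold.
\end{theorem}

\begin{proof}
If the four exponents exceed $1$, both inequalities are proved in~\cite{GO14} for $r<+\infty$ and in~\cite{BL14} for $r=+\infty$. So we assume that one of them equals $1$, whence $r\le1$. Set
\[
X_1:=\|\Lambda^sf\|_{p_1}\|g\|_{q_1},\qquad X_2:=\|f\|_{p_2}\|\Lambda^sg\|_{q_2},\qquad
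\delta:=\frac1{p_1}-\frac1{p_2}=\frac1{q_2}-\frac1{q_1}.
\]
By H\"older's inequality and Lemma~\ref{lem:T}, inequality~\eqref{KP} follows from
\begin{equation}\label{goal}
\|T(f,g)\|_r+\|T(g,f)\|_r\le C(X_1+X_2).
\end{equation}
The problem is invariant under the exchange of $(f,p_1,p_2)$ and $(g,q_2,q_1)$. If $s\le n\delta$, then $\delta>0$, so that $p_2,q_1>1$ and $\min\{p_1,q_2\}=1$. If moreover $p_1=q_2=1$, then $p_2=q_1$, and this exponent is infinite because~\eqref{exception} is excluded. Hence Steps~1--3 below cover all cases.

\smallskip
\textit{Step~1: $s>n\delta$}. Choose $\theta\in(0,1)$ with $(1-\theta)s<\sigma$. Set $\frac1p=\frac\theta{p_1}+\frac{1-\theta}{p_2}$ and $\frac1q=\frac\theta{q_1}+\frac{1-\theta}{q_2}$, so that $\frac1p+\frac1q=\frac1r$. Writing $k=j+m$, we have
\[
\|T(f,g)\|_r^r\le\sum_{m\ge0}2^{-mr(\sigma-(1-\theta)s)}\sum_j\big(2^{(j+m)\theta s}\|f_{j+m}^*\|_p\big)^r\big(2^{j(1-\theta)s}\|g_j^*\|_q\big)^r.
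\]
We apply H\"older's inequality in $j$, and then Lemma~\ref{lem:interp} to $f$ with $(a,b,\theta)=(p_1,p_2,\theta)$ and to $g$ with $(q_2,q_1,1-\theta)$. This gives $\|T(f,g)\|_r\le CX_1^\theta X_2^{1-\theta}$. The term $T(g,f)$ is symmetric.

\smallskip
\textit{Step~2: $p_1=1$ and $p_2,q_1,q_2>1$}. By~\eqref{exponents}, $p_2$ and $q_2$ are finite. By the Cauchy--Schwarz and Young inequalities,
\[
T(g,f)\le C\Big(\sum_k(2^{ks}g_k^*)^2\Big)^{\frac12}\Big(\sum_j(f_j^*)^2\Big)^{\frac12},
\]
so that $\|T(g,f)\|_r\le CX_2$ by~\eqref{LP}. The operator $2^{-js}\PP_j\Lambda^s$ has symbol $|2^{-j}\xi|^se^{-|2^{-j}\xi|}$. Applying~\eqref{star} to each $\Delta_lf$, we thus get
\[
\PP_j|\PP_j\Lambda^sf|\le C2^{js}\sum_l2^{-s|l-j|}Mf_l^*.
\]
Therefore
\[
T_0(f,g)\le C\Big(\sum_j(2^{js}g_j^*)^2\Big)^{\frac12}\Big(\sum_l(Mf_l^*)^2\Big)^{\frac12},
\]
and $\|T_0(f,g)\|_r\le CX_2$. Proposition~\ref{prop:diag} with $q=q_1$ yields $\|T(f,g)\|_r\le C(X_1+X_2)$.

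\smallskip
\textit{Step~3: $p_1=q_2=1$ and $p_2=q_1=+\infty$}. Here $r=1$. By the Cauchy--Schwarz inequality, Plancherel's Theorem and~\eqref{energy},
\begin{align*}
\|T_0(f,g)\|_1&\le\Big(\sum_j2^{js}\|\Delta_jg\|_2^2\Big)^{\frac12}\Big(\sum_j2^{-js}\|\PP_j\Lambda^sf\|_2^2\Big)^{\frac12}\\
&\le C\|\Lambda^{s/2}g\|_2\|\Lambda^{s/2}f\|_2\le C(X_1X_2)^{\frac12}.
\end{align*}
The same holds for $T_0(g,f)$. Applying Proposition~\ref{prop:diag} twice with $q=+\infty$, we get~\eqref{goal}.

\smallskip
\textit{Step~4: the inhomogeneous version}. We decompose with $k\ge0$ only, replacing $\Delta_0f$ by $\varphi*f$ and $f_0^*$ by $\PP_0|\varphi*f|$, and likewise for $g$. We then repeat the proof of Lemma~\ref{lem:T} with $J^s$ in place of $\Lambda$. At scale $2^{-k}$, the operator $J^s$ rescales to $2^{ks}(2^{-2k}-\Delta)^{s/2}$. So the functions $\Psi$ now form a bounded subset of $\mathcal S(\R^n)$, and~\eqref{decay} still applies. It follows that $\|J^s(fg)-fJ^sg-gJ^sf\|_r$ is controlled by the same two sums, restricted to $0\le j\le k$. The terms with $j\ge1$ are bounded by~\eqref{goal} and~\eqref{stein}. The terms with $j=0$ in the first sum contribute at most
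\[
\Big(\sum_{k\ge0}2^{-\sigma rk}\|2^{ks}f_k^*\|_{p_1}^r\|g_0^*\|_{q_1}^r\Big)^{\frac1r}\le C\|J^sf\|_{p_1}\|g\|_{q_1},
\]
and those in the second sum are symmetric.
\end{proof}

\begin{corollary}[Algebra property]\label{cor:algebra}
Let $s>0$ and $f,g\in L^1(\R^n)\cap L^\infty(\R^n)$. If $\Lambda^sf$ and $\Lambda^sg$ are finite measures, then so is $\Lambda^s(fg)$, and~\eqref{moser} holds with total variations in place of $L^1$ norms.
\end{corollary}

\begin{proof}
The mollifications of $f$ and $g$ belong to $\T$, and mollifying does not increase the right-hand side of~\eqref{moser}. Their products converge to $fg$ in $L^1(\R^n)$. The result follows from Theorem~\ref{th:valid} and the lower semicontinuity of the total variation.
\end{proof}

\section{The exceptional exponents}\label{sec:fail}

In this section $\Lambda=\Lambda^s$, and we assume~\eqref{range} with
\[
1<q<+\infty,\qquad\frac1r=1+\frac1q,\qquad\kappa:=\frac n{q'}-s\ge0.
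\]
In particular, $s<n$. We will repeatedly concentrate a unit mass $J^sf$. Each time, $\|R(f,f)\|_r^r$ grows by at least a fixed amount, while $\|f\|_q^q$ grows by at most a fixed amount.

\subsection{The building blocks}

Let $G$ be the kernel of $J^{-s}$ and let $K(x)=c|x|^{s-n}$ be the Riesz kernel of order $s$. Recall that $G>0$ decays exponentially. The functions $K^a(x):=a^{n-s}G(ax)$, which are the kernels of $(a^2-\Delta)^{-s/2}$, have derivatives of order $m\ge0$ bounded by $C_m|x|^{s-n-m}$. They converge to $K$ in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$ as $a\to0$. Setting $\Gamma(x):=\min\{|x|^{s-n},|x|^{-n-1}\}$, we have $\Gamma\in L^1(\R^n)$ and
\begin{equation}\label{GP}
G*P_\ell\le C\min\{\ell^{s-n},\Gamma\},\qquad\ell\in(0,1].
\end{equation}
Let $A:=\{1<|x|<2\}$. Fix an even $\varrho\in C^\infty_c((-\frac12,\frac12)^n)$ with $0\le\varrho\le2$ and $\int\varrho\,dx=1$.

\begin{lemma}[Choice of a profile]\label{lem:V}
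There is $V\in C^\infty_c(A)$ with $\int V\,dx=0$ such that $\Lambda^s(KV)-K\Lambda^sV$ does not vanish identically on $A$, and $|(a^2-\Delta)^{s/2}V|\le P$ for all $a\in[0,1]$.
\end{lemma}

\begin{proof}
For $\psi\in C^\infty_c(\R^n)$, expanding the symbol gives
\[
e^{-i\lambda x_1}\Lambda^s(e^{i\lambda x_1}\psi)=\lambda^s\psi-is\lambda^{s-1}\partial_1\psi+O(\lambda^{s-2})
\]
uniformly, as $\lambda\to+\infty$. Take $\phi\in C^\infty_c(A)$ with $\phi\,\partial_1K\not\equiv0$ and let $W:=\partial_1(e^{i\lambda x_1}\phi)$. On $A$, we have
\[
\Lambda^s(KW)-K\Lambda^sW=e^{i\lambda x_1}\big(s\lambda^s\phi\,\partial_1K+O(\lambda^{s-1})\big).
\]
So, for $\lambda$ large, the real or the imaginary part of $W$ has the first two properties. Since its integral is zero, its image under $(a^2-\Delta)^{s/2}$ is $O((1+|x|)^{-n-s-1})$, uniformly in $a\in[0,1]$. We conclude by multiplying it by a small constant.
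\end{proof}

For $\eps,\ell,\tau\in(0,1]$, we define the functions in $\T$
\[
u^{\eps,\tau}:=G*(P_\eps-\varrho_\tau),\qquad v^\ell:=\ell^{s-n}V(\cdot/\ell).
\]
Both have zero integral, and $|J^sv^\ell|\le P_\ell$.

\begin{lemma}[Interaction of two blocks]\label{lem:blocks}
There exist $\eta,c\in(0,1)$ such that, if $\eps\le\eta\ell$ and $\ell\le\eta\tau$, then
\[
\int_{\ell A}|R(u^{\eps,\tau},v^\ell)|^r\,dx\ge c\,\ell^{-r\kappa}.
\]
\end{lemma}

\begin{proof}
We have $u^{\eps,\tau}=\ell^{s-n}g(\cdot/\ell)$, where $g:=K^\ell*\mu$ and $\mu:=P_{\eps/\ell}-\varrho_{\tau/\ell}$. By scaling, the integral equals $\ell^{-r\kappa}\int_A|R(g,V)|^r\,dx$. Now let $\eta\to0$, so that $\ell\to0$, $\eps/\ell\to0$ and $\tau/\ell\to+\infty$. By the properties of $K^a$, we have $g\to K$ in $C^\infty(\overline A)$. By~\eqref{stein}, $\Lambda^sg=\mu+\Upsilon_{1/\ell}*\mu$, and therefore
\[
\int_A|\Lambda^sg|\,dx\le\int_A|\mu|\,dx+2\sup_{y\in\R^n}\int_{y+\ell A}|\Upsilon|\,dx\to0.
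\]
Hence $R(g,V)\to\Lambda^s(KV)-K\Lambda^sV$ in $L^1(A)$, and this limit is not zero.
\end{proof}

\subsection{Recycling the mass}

Note that $\|R(f,f)\|_r<+\infty$ for $f\in\T$, by the first estimate in the proof of Lemma~\ref{lem:persist}, used with $q$ in place of $q_0$.

\begin{proposition}[Inductive step]\label{prop:step}
There exist $c,C>0$ with the following property. For every density $h$ there is a density $\tilde h$ such that $f:=G*h$ and $\tilde f:=G*\tilde h$ satisfy
\[
\|\tilde f\|_q^q\le\|f\|_q^q+C,\qquad\|R(\tilde f,\tilde f)\|_r^r\ge\|R(f,f)\|_r^r+c.
\]
\end{proposition}

\begin{proof}
We use a parameter $\tau>0$. How small it has to be depends on $h$, but the constants do not.

\smallskip
\textit{Step~1: construction}. Fix a ball $B$ with $\int_Bh\,dx>\frac12$. Let $Q_i$, with centres $x_i$, be the cubes of the grid $\tau\Z^n$ which lie in $B$ and satisfy $m_i:=\frac14\tau^n\inf_{Q_i}h>0$. For $\tau$ small, we have
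\[
\tfrac18\le\textstyle\sum_im_i\le\tfrac14,\qquad m_i\le\|h\|_\infty\tau^n.
\]
To each $Q_i$ we attach $L_i$ scales $\ell_{ij}$, for $1\le j\le L_i$, as follows:
\[
L_i:=1,\quad\ell_{i1}:=m_i^{1/(q'\kappa)}\quad\text{if }\kappa>0;\qquad
L_i:=\lceil m_i^{1-q}\rceil,\quad\ell_{ij}:=2^{-j}\tau^2\quad\text{if }\kappa=0.
\]
We set $\eps_i:=\eta\,\ell_{iL_i}$. Since $q'\kappa<n$, in both cases $\max_{i,j}\ell_{ij}/\tau\to0$ as $\tau\to0$. So, for $\tau$ small, the sets $E_{ij}:=x_i+\ell_{ij}A$ are disjoint, and the measure of their union $E$ tends to zero. Given $t_{i0},t_{ij}\in[0,1]$, we define
\[
w_i:=m_i\Big(t_{i0}\,u^{\eps_i,\tau}+\frac1{L_i}\sum_{j=1}^{L_i}\big(u^{\ell_{ij},\tau}+t_{ij}v^{\ell_{ij}}\big)\Big)(\cdot-x_i),\qquad w:=\sum_iw_i.
\]
Let $\nu_i:=J^sw_i$. Then $\int\nu_i\,dx=0$ and, since $|J^sv^\ell|\le P_\ell$,
\[
\nu_i\ge-2m_i\varrho_\tau(\cdot-x_i)\ge-h\chi_{Q_i}.
\]
Hence $\tilde h:=h+\sum_i\nu_i$ is a density, and $\tilde f=f+w$. Moreover,
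\begin{equation}\label{nu}
|\nu_i|\le Cm_i\,\pi_i(\cdot-x_i),
\end{equation}
where $\pi_i$ is a convex combination of kernels $P_\ell$ with $\eps_i\le\ell\le\tau$.

\smallskip
\textit{Step~2: upper bounds}. The estimates of this step are uniform in $t$. By~\eqref{nu} and $\int\nu_i\,dx=0$,
\begin{equation}\label{L1}
\|w\|_1\le C\sup_{\ell\le\tau}\int P_\ell(y)\,\|G(\cdot-y)-G\|_1\,dy\to0\qquad\text{as }\tau\to0.
\end{equation}
Also, $2^{ks}\|\Delta_kw\|_1\le C\|\Lambda^sw\|_1\le C\|\tilde h-h\|_1\le C$, by~\eqref{stein}. If $x\notin Q_i$ and $y\in Q_i$, then $\Gamma(x-x_i)\le C\Gamma(x-y)$. So~\eqref{GP} and~\eqref{nu} give
\[
|w|\le C_1\Gamma*h+CZ,\qquad Z(x):=\sum_im_i\max\{\eps_i,|x-x_i|\}^{s-n}\chi_{Q_i}(x).
\]
Observe that $(n-s)q=n+q\kappa$. If $\kappa>0$, then
\[
\int_{Q_i}Z^q\,dx\le Cm_i^q\eps_i^{-q\kappa}\le Cm_i.
\]
If $\kappa=0$, then $L_i\ge\log(1/\tau)$ for $\tau$ small, and so
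\[
\int_{Q_i}Z^q\,dx\le Cm_i^q\big(1+\log(\tau/\eps_i)\big)\le Cm_i^qL_i\le Cm_i.
\]
Thus $\|Z\|_q\le C$. The function $\Gamma*h$ belongs to $L^q(\R^n)$ and does not depend on $\tau$. By~\eqref{L1} and dominated convergence, $\min\{|w|,C_1\Gamma*h\}\to0$ in $L^q(\R^n)$. Hence $\limsup_{\tau\to0}\|w\|_q\le C$. Since $w\to0$ in measure, the Brezis--Lieb Lemma~\cite{BL83} yields
\[
\|f+w\|_q^q=\|f\|_q^q+\|w\|_q^q+o(1)\le\|f\|_q^q+C+o(1).
\]

\smallskip
\textit{Step~3: lower bound}. We apply Lemma~\ref{lem:select}, associating with $E_{ij}$ the two functions whose coefficients are $t_{i0}$ and $t_{ij}$. By Lemma~\ref{lem:blocks}, for each small $\tau$ we can choose $t$ so that
\[
\int_E|R(\tilde f,\tilde f)|^r\,dx\ge c\sum_i\sum_{j=1}^{L_i}\Big(\frac{m_i^2}{L_i}\Big)^r\ell_{ij}^{-r\kappa}.
\]
If $\kappa>0$, the inner sum equals $m_i^{2r-r/q'}=m_i$. If $\kappa=0$, it equals $m_i^{2r}L_i^{1-r}\ge m_i^{2r+(1-q)(1-r)}=m_i$. So the right-hand side is at least $c/8$. On the other hand, by Step~2 and Lemma~\ref{lem:persist},
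\[
\liminf_{\tau\to0}\int_{\R^n\setminus E}|R(\tilde f,\tilde f)|^r\,dx\ge\|R(f,f)\|_r^r.
\]
It remains to take $\tau$ small enough.
\end{proof}

\begin{theorem}[Failure of the Kato--Ponce inequality]\label{th:fail}
Assume~\eqref{exponents} and~\eqref{range}. If~\eqref{exception} holds, then inequality~\eqref{KP} and its inhomogeneous version both fail, even for $f=g$.
\end{theorem}

\begin{proof}
Let $q:=q_1$. Starting from a fixed density and applying Proposition~\ref{prop:step} $N$ times, we find $f_N\in\T$ such that
\[
\|\Lambda^sf_N\|_1\le C,\qquad\|f_N\|_q^q\le CN,\qquad\|R(f_N,f_N)\|_r^r\ge cN.
\]
Inequality~\eqref{KP} and H\"older's inequality would give $\|R(f_N,f_N)\|_r\le C\|\Lambda^sf_N\|_1\|f_N\|_q$, that is, $N^{1/r}\le CN^{1/q}$. This is false for $N$ large, since $\frac1r=1+\frac1q$.

If the inhomogeneous inequality held, then by scaling it would hold for $(a^2-\Delta)^{s/2}$, with a constant independent of $a>0$. Letting $a\to0$, and using~\eqref{decay} on the right and Fatou's Lemma on the left, we would obtain~\eqref{KP}.
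\end{proof}

\section{Products of functions with bounded fractional variation}\label{sec:BV}

For the fractional gradient, identity~\eqref{energy} is no longer available. We now show that the analogue of~\eqref{moser} is in fact false. Throughout this section, $s=\alpha\in(0,1)$ and $\Lambda=\nabla^\alpha$, so that $R=\nabla^\alpha_{\rm NL}$.

\subsection{The one-dimensional construction}

Let $n=1$ and let $H$ be the function with Fourier transform $-i\sgn(\xi)|\xi|^{-\alpha}(1-\hat\varphi(\xi))$. It is real, odd and integrable, and it satisfies
\[
|H(x)|\le C|x|^{\alpha-1},\qquad|H'(x)|\le C|x|^{\alpha-2},\qquad\nabla^\alpha(H*h)=h-\varphi*h.
\]
In the next lemma, a perturbation of height $\theta$ increases the remainder by $c\theta$. Because $H$ is odd, it increases the second moment of $f$ only by $C\theta^2$.

\begin{lemma}[Inductive step]\label{lem:odd}
There exist $c,C_1>0$ and $C_0>1$ with the following property. Let $\theta\in(0,1)$ and let $h$ be a density such that $f:=H*h$ satisfies $\|f\|_\infty<C_0$ and $\int f^2h\,dx\le\frac12$. Then there is a density $\tilde h$ such that $\tilde f:=H*\tilde h$ satisfies $\|\tilde f\|_\infty<C_0$ and
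\[
\int\tilde f^2\tilde h\,dx\le\int f^2h\,dx+C_1\theta^2,\qquad\|R(\tilde f,\tilde f)\|_1\ge\|R(f,f)\|_1+c\theta.
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, there is a finite union of compact intervals $B\subset\{|f|<1\}$ with $\int_Bh\,dx>\frac13$. Define $Q_i\subset B$, $x_i$ and $m_i$ as in the proof of Proposition~\ref{prop:step}, so that $\frac1{12}\le\sum_im_i\le\frac14$ for $\tau$ small. Set $\eps_i:=(m_i/\theta)^{1/(1-\alpha)}$, and note that $\max_i\eps_i/\tau\to0$ as $\tau\to0$. For $t_i\in[0,1]$, let
\[
\nu_i:=m_i(\varrho_{\eps_i}-\varrho_\tau)(\cdot-x_i),\qquad w_i:=H*\nu_i,\qquad w:=\sum_it_iw_i.
\]
Then $\tilde h:=h+\sum_it_i\nu_i$ is a density and $\tilde f=f+w$. Below, $o(1)$ refers to $\tau\to0$ and is uniform in $t$ and $i$.

\smallskip
\textit{Step~1: upper bounds}. We have $|w_i|\le Cm_i\eps_i^{\alpha-1}=C_2\theta$ everywhere. Since $\nu_i$ has zero integral, we also have $|w_i(x)|\le Cm_i\tau|x-x_i|^{\alpha-2}$ for $x\notin Q_i$. Hence
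\[
\sum_{i\,:\,x\notin Q_i}|w_i(x)|\le C\|h\|_\infty\tau^\alpha=o(1).
\]
So $w=t_iw_i+o(1)$ on $Q_i$, and $w=o(1)$ outside $\bigcup_iQ_i$. Choosing $C_0:=2+C_2$, we get $\|\tilde f\|_\infty<C_0$ for $\tau$ small. As in~\eqref{L1}, $\|w\|_1=o(1)$.

Next, $\int f^2\tilde h\,dx=\int f^2h\,dx+o(1)$ and $\int w^2\tilde h\,dx\le C_2^2\theta^2+o(1)$. Since $H$ is odd, $\int w_i\nu_i\,dx=0$, and so
\[
\int fw\tilde h\,dx=\int fwh\,dx+\sum_it_i^2f(x_i)\int w_i\nu_i\,dx+o(1)=o(1).
\]
This proves the bound on the second moment, with $C_1:=2C_2^2$.

\smallskip
\textit{Step~2: lower bound}. Write $w_i(x_i+\eps_ix)=\theta g_i(x)$, where
\[
\hat g_i(\xi)=-i\sgn(\xi)|\xi|^{-\alpha}\big(1-\hat\varphi(\xi/\eps_i)\big)\big(\hat\varrho(\xi)-\hat\varrho(\tau\xi/\eps_i)\big).
\]
As $\tau\to0$, this converges in $L^1((1+|\xi|)\,d\xi)$ to $\hat U(\xi):=-i\sgn(\xi)|\xi|^{-\alpha}\hat\varrho(\xi)$. Hence $R(g_i,g_i)\to R(U,U)$ uniformly. Here $U=K_o*\varrho$ with $K_o(x)=c\sgn(x)|x|^{\alpha-1}$, and $\nabla^\alpha U=\varrho$.

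We claim that $R(U,U)\not\equiv0$. Otherwise $\nabla^\alpha(U^2)=2U\varrho$, that is, $U^2=K_o*(2U\varrho)$. The function $U\varrho$ is odd and compactly supported, so the right-hand side is $O(|x|^{\alpha-2})$ at infinity. This is impossible, since $U^2$ is comparable to $|x|^{2\alpha-2}$ there.

Thus there is a fixed bounded interval $I$ such that, for $\tau$ small,
\[
\int_{x_i+\eps_iI}|R(w_i,w_i)|\,dx=\theta^2\eps_i^{1-\alpha}\int_I|R(g_i,g_i)|\,dx\ge c\theta m_i.
\]
The sets $x_i+\eps_iI$ are disjoint, and their union $E$ has measure $o(1)$. By Lemma~\ref{lem:select}, we can choose $t$ so that $\int_E|R(\tilde f,\tilde f)|\,dx\ge c\theta$. Finally, $w$ is bounded in $L^1(\R)\cap L^\infty(\R)$ and $2^{k\alpha}\|\Delta_kw\|_1\le C\|\tilde h-h\|_1\le C$. So Lemma~\ref{lem:persist} applies with any $q>1/\alpha$, and we conclude as in Proposition~\ref{prop:step}.
\end{proof}

\subsection{Failure of the algebra property}

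Recall from~\cite[Corollary~3.4 and Theorem~3.18]{CS19} that $BV^\alpha(\R^n)$ is a Banach space with norm $\|f\|_1+|D^\alpha f|(\R^n)$, and that $D^\alpha f=\nabla^\alpha f\,dx$ for $f\in W^{\alpha,1}(\R^n)$, hence for $f\in\T$.

\begin{theorem}[$BV^\alpha\cap L^\infty$ is not an algebra]\label{th:BV}
Let $n\ge1$ and $\alpha\in(0,1)$. There exists $f\in BV^\alpha(\R^n)\cap L^\infty(\R^n)$ such that $f^2\notin BV^\alpha(\R^n)$.
\end{theorem}

\begin{proof}
Suppose that the Banach space $X:=BV^\alpha(\R^n)\cap L^\infty(\R^n)$ is closed under squares. By polarisation, it is closed under products. By the Closed Graph Theorem and the Uniform Boundedness Principle, there is then $C_X>0$ such that
\begin{equation}\label{algebra}
\|F^2\|_X\le C_X\|F\|_X^2\qquad\text{for all }F\in X.
\end{equation}

On $\R$, take a density $h$ so flat that $\|H*h\|_\infty\le\frac12$. For $\theta$ small, we can apply Lemma~\ref{lem:odd} $N:=\lfloor1/(4C_1\theta^2)\rfloor$ times, since the second moment stays below $\frac12$. We obtain $f\in\T$ with $\|f\|_1+\|f\|_\infty+\|\nabla^\alpha f\|_1\le C$ and
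\[
\|\nabla^\alpha(f^2)\|_1\ge\|R(f,f)\|_1-2\|f\|_\infty\|\nabla^\alpha f\|_1\ge\frac c\theta-C.
\]
If $n=1$, this contradicts~\eqref{algebra} as $\theta\to0$.

If $n\ge2$, fix a non-zero $\zeta\in C^\infty_c(\R^{n-1})$ and set $F(x):=f(x_1)\zeta(x')$, where $x=(x_1,x')$. The fractional gradient of $x\mapsto f(x_1)$ in $\R^n$ is $\nabla^\alpha f(x_1)\,\mathrm e_1$. Hence, by~\eqref{gradient},
\[
\nabla^\alpha F(x)-\zeta(x')\nabla^\alpha f(x_1)\,\mathrm e_1=\mu_{n,\alpha}\int_{\R^n}\frac{z}{|z|^{n+\alpha+1}}\,f(x_1+z_1)\big(\zeta(x'+z')-\zeta(x')\big)\,dz.
\]
The $L^1$ norm of the right-hand side is at most $C\|f\|_1\int\min\{1,|z|\}|z|^{-n-\alpha}\,dz\le C$. The same computation applies to $F^2$, with $f^2$ and $\zeta^2$. Therefore $\|F\|_X\le C$ and $\|F^2\|_X\ge c/\theta-C$, which again contradicts~\eqref{algebra}.
\end{proof}

\end{document}
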